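\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\gen}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Bounded, signed and closed symmetry witnesses}
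\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A \emph{symmetry witness} is a unitarily invariant set of selfadjoint trace class operators, with dense span, whose only linear automorphisms are Wigner's symmetry transformations. Aniello and Chru\'sci\'nski found the witnesses among the sets of projections of a fixed rank. For an infinite-dimensional Hilbert space, we find all the bounded witnesses, all the signed witnesses and all the closed witnesses. The maps are not assumed to be continuous, positive or trace-preserving. In particular, \emph{every} nonempty unitarily invariant set of density operators is a witness, and every signed witness is projectable. A closed set can fail to be a witness in exactly three ways, one of which gives rise to discontinuous automorphisms. In dimension $3\le n<\infty$, an invariant set of states is a witness precisely when it is not centrally symmetric about the maximally mixed state.
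\end{abstract}

\section{Introduction}\label{intro}

By Wigner's theorem, the symmetries of a quantum system are implemented by unitary or antiunitary operators. For a \emph{linear} map on trace class operators, transition probabilities need not be mentioned: it is enough that the pure states be mapped onto themselves. Building on work of Sarbicki, Chru\'sci\'nski and Mozrzymas~\cite{SCM} and of St{\o}rmer~\cite{Stormer}, Aniello and Chru\'sci\'nski~\cite{AC} called a set with this detecting property a \emph{symmetry witness}. They proved that the projections of a fixed finite rank $k$, smaller than the dimension of the Hilbert space, form a witness unless that dimension equals $2k\ge4$.

Later work kept the set and relaxed the hypotheses on the map. Pankov~\cite{Pankov} dispensed with surjectivity. Pankov and Plevnik~\cite{PP}, for $k=1$, and Plevnik~\cite{Plevnik}, for all $k$, dispensed with injectivity as well. The present paper deals with the question raised by the definition itself: \emph{Which unitarily invariant sets are symmetry witnesses?}

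In finite dimension, such questions can be settled by listing the groups that contain the adjoint unitary group. This method goes back to Dynkin~\cite{Dynkin} and was developed in~\cite{PD,GL,GG}; for single unitary orbits, see also~\cite{LT}. In infinite dimension, the closest results known to us describe the isometries of symmetric norms~\cite{Sourour,AmCh,HS,GH}. There the invariant set is a unit ball, membership depends only on singular values, and the maps are bounded from the outset. A general invariant set is neither convex nor bounded. Its span need not contain a pure state, and its automorphisms can be discontinuous.

We will answer the question, in infinite dimension, for three classes of sets. A bounded set is a witness unless it is symmetric about the origin. A set of nonzero semidefinite operators is a witness unless it is invariant under a dilation or under a certain family of congruences. A closed set is a witness unless it is invariant under a dilation, or is determined by trace and purity, or contains a trace hyperplane in a degenerate way. Already the first case extends the theorem of~\cite{AC} from uniform states of finite rank to arbitrary invariant sets of states.

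The proof studies the conjugates of inner derivations by the automorphisms of the set, an idea familiar from Lumer's approach to isometries~\cite{Lumer}. These conjugates span a Lie algebra, even though no topology is available on the group. The main work is to analyse this algebra and to pass from it back to the set.

Sect.~\ref{background} contains the definitions and the known facts that will be used. The Lie algebra is analysed in sect.~\ref{interlude}. The classification and its consequences for states are derived in sect.~\ref{main}, and sect.~\ref{conclusions} indicates what remains open.

\section{Background and notations}\label{background}

Let $\hh$ be a separable complex Hilbert space with $\dim\hh\ge2$, the scalar product being linear in its second argument. We write $\TT$ for the real Banach space of selfadjoint trace class operators. Topological notions always refer to the trace norm $\|\cdot\|_1$. The finite rank elements of $\TT$ form the subspace $\FF$, the traceless elements of $\FF$ form $\FF_0$, and $\PP_k$ is the set of orthogonal projections of rank $k$. Given an orthonormal system $(e_j)$, we put $e_{jk}=\kb{e_j}{e_k}$. A superscript $c$ denotes complexification, and real linear maps are extended complex linearly. A \emph{symmetry transformation} is a map $\Ad U\colon A\mapsto UAU^*$, with $U$ unitary or antiunitary.

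\begin{definition}[\cite{AC}]
A \emph{candidate} is a set $\WW\subset\TT$ that is invariant under all symmetry transformations and whose real span $V$ is dense in $\TT$. It is a \emph{symmetry witness} if every injective linear operator $\Phi$, defined on $V$ and satisfying $\Phi(\WW)=\WW$, is the restriction of a symmetry transformation. A candidate is \emph{signed} if each of its elements is nonzero and either positive or negative. A signed witness is \emph{projectable} if $\{|A|/\tr|A|\colon A\in\WW\}$ is also a witness.
\end{definition}

The operators $\Phi$ of this definition are bijections of $V$. They form a group $G=G(\WW)$, whose elements we call the \emph{automorphisms} of $\WW$. Since the elements of $\TT$ are diagonalizable, invariance under unitaries implies invariance under antiunitaries.

We will use the linear version of Wigner's theorem \cite[Theorem~1]{AC}.

\begin{theorem}[Wigner]\label{wigner}
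A linear map of $\FF$ that sends $\PP_1$ onto itself is a symmetry transformation.
\end{theorem}

We will also use a standard consequence of Yamabe's theorem~\cite{Yamabe}, according to which an arcwise connected subgroup of a Lie group is a (not necessarily closed) Lie subgroup.

\begin{theorem}[Yamabe]\label{yamabe}
Let $X_1,\dots,X_m$ belong to a finite-dimensional unital real algebra. The group generated by the elements $e^{tX_j}$, $t\in\RR$, contains $e^T$ for every real linear combination $T$ of the $X_j$.
\end{theorem}

The classification will be expressed through four properties. A \emph{trace hyperplane} is a set $\{A\in\TT\colon\tr A=c\}$, $c\in\RR$.

\begin{definition}
For a candidate $\WW$, consider the following properties.
\begin{itemize}
\item[(D)] \emph{Dilations:} $\lambda\WW=\WW$ for some real $\lambda\ne1$.
\item[(C)] \emph{Congruences:} $e^K\WW e^K=\WW$ for every $K\in\FF_0$.
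\item[(R)] \emph{Rotations:} if $A\in\WW$, $B\in\TT$, $\tr A=\tr B$ and $\tr A^2=\tr B^2$, then $B\in\WW$.
\item[(H)] \emph{Hyperplanes:} $\WW$ contains a trace hyperplane, and the set $\WW_*$, obtained by removing from $\WW$ all the trace hyperplanes that it contains, does not span $\TT$ algebraically.
\end{itemize}
\end{definition}

\section{Technical interlude}\label{interlude}

Throughout this section $\dim\hh=\infty$. For $K\in\FF$ we set $D_KA=\ii[K,A]$; this operator maps $\TT$ into $\FF_0$. If $P\in\PP_1$, then $D_P^3=-D_P$ and
\begin{equation}\label{circle}
\Ad e^{\ii tP}=\id+\sin t\;D_P+(1-\cos t)\,D_P^2 .
\end{equation}
Hence a unitarily invariant subspace of $\TT$ is invariant under every $D_K$.

\begin{lemma}\label{schur}
Let $V\ne\{0\}$ be a subspace of $\TT$ invariant under every $D_K$. Then $V\supset\FF_0$, and a linear map $N\colon V\to\TT$ commuting with every $D_K$ is a real multiple of the identity.
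\end{lemma}

\begin{proof}
For a finite-dimensional subspace $E\subset\hh$ with $\dim E\ge2$, let $\FF_0(E)$ consist of the elements of $\FF_0$ with range in $E$. It is an absolutely irreducible $\mathfrak{su}(E)$-module. A nonzero $A\in V$ is not scalar, so $0\ne D_KA\in V\cap\FF_0$ for some $K$. Thus $V\supset\FF_0(E)$ for all sufficiently large $E$, that is, $V\supset\FF_0$.

In particular, the operators $D_KA$ with $A\in\FF_0$ span $\FF_0$, so $N(\FF_0)\subset\FF_0$. If $A\in\FF_0(E)$, then $NA$ commutes with every $K\in\FF$ supported in $E^\perp$, whence $NA\in\FF_0(E)$. By Schur's lemma, $N=c\,\id$ on $\FF_0$ for some real $c$. Finally, for $A\in V$ we have $D_K(N-c)A=(N-c)D_KA=0$ for all $K$, so $NA=cA$.
\end{proof}

The space $\FF_0$ is dense in the traceless part of $\TT$. Therefore a unitarily invariant set is a candidate if and only if it has an element of nonzero trace.

Fix now a candidate $\WW$, with span $V$ and automorphism group $G$, and define
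\[
\gen=\{\Phi D_P\Phi^{-1}\colon\Phi\in G,\ P\in\PP_1\},\qquad\lie=\operatorname{span}_\RR\gen .
\]
By~\eqref{circle}, for $X\in\gen$ the operators $e^{tX}=\id+\sin t\,X+(1-\cos t)X^2$ belong to $G$. Let $G^\circ$ be the subgroup that they generate.

\begin{lemma}\label{curves}
The space $\lie$ is a Lie algebra, is normalized by $G$ and contains every $D_K$. For each $T\in\lie$ there is a curve $g\colon\RR\to G^\circ$ of the form
\begin{equation}\label{curve}
g(s)=\sum_{l=1}^rf_l(s)\,g_l,\qquad g(0)=\id,\quad g'(0)=T,
\end{equation}
where $g_l\in G^\circ$ and the $f_l$ are smooth real functions with bounded second derivatives.
\end{lemma}

\begin{proof}
It is clear that $G$ normalizes $\lie$ and that $D_K\in\lie$. For $X\in\gen$ and $Y\in\lie$, the trigonometric polynomial $e^{tX}Ye^{-tX}$ takes values in $\lie$. So its coefficients, and its derivative $[X,Y]$ at $0$, lie in $\lie$. If $T=\sum_jc_jX_j$ with $X_j\in\gen$, take $g(s)=\prod_je^{sc_jX_j}$ and expand, using $2X=e^{\pi X/2}-e^{-\pi X/2}$ and $2X^2=e^{\pi X}-\id$.
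\end{proof}

We say that $\WW$ is of the \emph{first kind} if
\begin{equation}\label{first}
\ip{u}{T(\kb xy)\,v}\ne0
\end{equation}
for some $T\in\lie$ and some orthonormal vectors $x,y,u,v$. Otherwise $\WW$ is of the \emph{second kind}.

We begin with the first kind. For $a,b\in\FF_0^c$, define operators on $V^c$ by
\[
(a\otimes b)(A)=\tr(bA)\,a,\qquad a\wedge b=a\otimes b-b\otimes a .
\]
Note that $(a\otimes b)(c\otimes d)=\tr(bc)\,a\otimes d$.

\begin{proposition}\label{wedge}
If $\WW$ is of the first kind, then $Z\wedge Z'\in\lie$ for all $Z,Z'\in\FF_0$.
\end{proposition}

\begin{proof}
Put $(e_1,e_2,e_3,e_4)=(u,y,v,x)$ in~\eqref{first}. The four operators $-\ii D_{e_{jj}}$ commute and split $V^c$ into weight spaces. The weights are $0$, $\pm\varepsilon_j$ and $\varepsilon_j-\varepsilon_k$, and for $j\neq k$ the weight space of $\varepsilon_j-\varepsilon_k$ is $\CC e_{jk}$. Accordingly, $T$ is a finite sum of weight components. These belong to $\lie^c$, because they are obtained from $T$ by applying polynomials in the brackets with the $D_{e_{jj}}$. The component of weight $\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$ can be nonzero only on the weight spaces of $e_{42},e_{31},e_{32},e_{41}$. So it has the form
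\begin{equation}\label{comp}
T'=\alpha\,e_{13}\otimes e_{24}+\beta\,e_{24}\otimes e_{13}+\gamma\,e_{14}\otimes e_{23}+\delta\,e_{23}\otimes e_{14},
\end{equation}
and $\alpha\ne0$ by~\eqref{first}.

By unitary conjugation, the operator~\eqref{comp} belongs to $\lie^c$ for \emph{every} orthonormal quadruple. Let $T''$ be its version for $(e_4,e_5,e_2,e_6)$, where $e_1,\dots,e_6$ are orthonormal. In each of the products $T'T''$ and $T''T'$, only the pairing $\tr(e_{24}e_{42})=1$ contributes, so
\[
[T',T'']=\alpha^2e_{13}\otimes e_{56}-\beta^2e_{56}\otimes e_{13}.
\]
This is again of the form~\eqref{comp}, with coefficients $(\alpha^2,-\beta^2,0,0)$. Repeating the step gives the coefficients $(\alpha^4,-\beta^4,0,0)$. From each of these two operators subtract its unitary conjugate in which the two factors are exchanged. We find that $\lie^c$ contains $e_{13}\wedge e_{24}$ multiplied by $\alpha^2+\beta^2$ and by $\alpha^4+\beta^4$. These numbers cannot both vanish. Hence $e_{13}\wedge e_{24}\in\lie^c$ for every orthonormal quadruple.

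By Gram--Schmidt we may assume $\tr(ZZ')=0$. Choose orthonormal $p,q$ orthogonal to the ranges of $Z$ and $Z'$, and let $c=\kb pq$. Both $Z$ and $Z'$ are linear combinations of operators $\kb xy$ with $x,y$ orthonormal in $\{p,q\}^\perp$. So $\lie^c$ contains $Z\wedge c$, $c^*\wedge Z'$ and
\[
[Z\wedge c,\,c^*\wedge Z']=Z\wedge Z'+\tr(ZZ')\,c\wedge c^*=Z\wedge Z' .
\]
This operator maps $V$ into itself, and so lies in $\lie$.
\end{proof}

An element of $\lie$ need not a priori generate a subgroup of $G$. It is at this point that a hypothesis on $\WW$ is needed.

\begin{proposition}\label{firstkind}
A candidate of the first kind is neither bounded nor signed. If it is closed, it has property {\rm(R)}.
\end{proposition}

\begin{proof}
Suppose first that $\WW$ is bounded or closed. Let $T=Z\wedge Z'$, which extends to a bounded operator on $\TT$, and let $g$ be as in~\eqref{curve}. For $B\in\WW$ and $0\le s\le1$,
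\begin{equation}\label{euler}
\|g(s)B-e^{sT}B\|_1\le Cs^2\Big(\|B\|_1+\sum_l\|g_lB\|_1\Big),
\end{equation}
with $C$ independent of $B$. We claim that $e^TA\in\overline\WW$ for all $A\in\WW$.

If $\WW$ is bounded, then~\eqref{euler} is uniform in $B$, since $g_lB\in\WW$. A telescoping sum gives $\|g(1/m)^mA-e^TA\|_1=O(1/m)$, which proves the claim.

If $\WW$ is closed, we use the flow invariance argument of Brezis and Browder~\cite{BB}. Given $\epsilon>0$, order $[0,1]\times\WW$ by
\[
(t,B)\preceq(t',B')\iff\|e^{-t'T}B'-e^{-tT}B\|_1\le\epsilon(t'-t).
\]
Along a chain, $e^{-tT}B$ is a Lipschitz function of $t$. As $\WW$ is complete, every chain has an upper bound. Let $(t,B)$ be a maximal element above $(0,A)$. If $t<1$, then by~\eqref{euler} the element $(t+s,g(s)B)$ is strictly larger for small $s>0$. Thus $t=1$ and $\|e^{-T}B-A\|_1\le\epsilon$, and the claim follows.

Given $A\in\WW$ and $Z\in\FF_0$ with $\tr Z^2=1$, choose $Z'\in\FF_0$ with $\tr Z'^2=1$ and $\tr(ZZ')=\tr(AZ')=0$. Then $e^{\pi Z\wedge Z'}A=A-2\tr(ZA)Z$. By homogeneity and density,
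\[
A-2\,\frac{\tr(ZA)}{\tr Z^2}\,Z\in\overline\WW\qquad\text{for every traceless }Z\in\TT\setminus\{0\}.
\]
If $B\ne A$ satisfies $\tr B=\tr A$ and $\tr B^2=\tr A^2$, the choice $Z=A-B$ yields $B\in\overline\WW$. This proves (R) for closed $\WW$. It also excludes bounded $\WW$. Indeed, for $A\ne0$ and large $m$ we may take $B=m^{-1}(\tr A)P+c_m(P'-P'')$, with $P,P',P''\in\PP_m$ mutually orthogonal and $2mc_m^2\to\tr A^2$; then $\|B\|_1\to\infty$.

Suppose now that $\WW$ is signed. Replacing it by $-\WW$ if necessary, we can choose a positive $A=\sum_ja_je_{jj}\in\WW$, with the eigenbasis labelled so that $a_2>a_3$. The trace does not vanish on $\WW$, so by continuity in $t$ each $e^{tX}$, and hence $G^\circ$, preserves the positive part of $\WW$. Let $g$ be the curve~\eqref{curve} for $T=(e_{11}-e_{22})\wedge(e_{22}-e_{33})$. For $j\ge4$, let $B_j\in\WW$ be obtained from $A$ by exchanging $a_1$ and $a_j$, and put $p_j(s)=\ip{e_1}{(g(s)B_j)e_1}$. Then
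\[
p_j\ge0,\qquad p_j(0)=a_j,\qquad p_j'(0)=a_2-a_3>0 .
\]
This is impossible if $a_j=0$, so $A$ has infinite rank.

Each linear functional $\psi(B)=\ip{e_1}{(g_lB)e_1}$ is nonnegative on the unitary orbit of $A$. We show that this forces the numbers $y_j=\psi(e_{jj}-e_{11})$ to be bounded. Suppose they are not. Choose disjoint pairs of indices $(m_k,n_k)$ with $d_k=a_{m_k}-a_{n_k}>0$, and disjoint pairs $(r_k,s_k)$ with $y_{r_k}-y_{s_k}\ge k/d_k$, each family omitting infinitely many indices. A permutation of the basis gives an operator $B$ in the orbit with entries $a_{m_k},a_{n_k}$ in the places $r_k,s_k$, for all $k$. Exchanging these two entries for a single $k$ lowers $\psi(B)$ by at least $k$. For large $k$ this contradicts nonnegativity.

Hence $\psi(B_j)=\psi(A)+(a_1-a_j)y_j$ is bounded in $j$. By~\eqref{curve}, $|p_j''|\le C$ on $\RR$, uniformly in $j$. Since $p_j\ge0$, Taylor's formula gives $(a_2-a_3)^2\le2Ca_j$. This is false for large $j$.
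\end{proof}

We turn to the second kind. For a linear map $S\colon\hh\to\hh$, \emph{not necessarily bounded}, define $L_S$ on $\FF^c$ by
\[
L_S(\kb xy)=\kb{Sx}{y}+\kb{x}{Sy}.
\]
The assignment $S\mapsto L_S$ is a homomorphism of real Lie algebras, and $L_{\ii K}=D_K$ on $\FF$. Moreover,
\begin{equation}\label{kernel}
\dim L_S(\FF_0)<\infty\quad\Longrightarrow\quad S\in\ii\RR I\quad\Longrightarrow\quad L_S=0 .
\end{equation}
Indeed, under the first condition each $x$ admits a nonzero $y\perp x$ with $L_S(\kb xy)=0$. Then $Sx\in\CC x$ for all $x$, so $S=\lambda I$ and $L_S=2\operatorname{Re}\lambda$.

\begin{lemma}\label{local}
If $\WW$ is of the second kind, every $T\in\lie$ coincides on $\FF_0$ with some $L_S$, where $S$ is unique modulo $\ii\RR I$.
\end{lemma}

\begin{proof}
For $x\perp y$, put $b(x,y,u,v)=\ip u{T(\kb xy)v}$. This is linear in $x,v$ and antilinear in $y,u$, and it vanishes on mutually orthogonal vectors. Let $E\subset\hh$ be finite-dimensional, with $\dim E\ge2$, and let $x,y,u,v\in E$ with $x\perp y$. For orthonormal $q,r,t,w,z\in E^\perp$, the four vectors
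\begin{align*}
x'&=x+q+w,& u'&=u-\ip xu\,q-\ip yu\,z+t,\\
y'&=y+r+z,& v'&=v-\ip yv\,r-\ip xv\,w-\ip uv\,t
\end{align*}
are mutually orthogonal, so $b(x',y',u',v')=0$. Multiply the five auxiliary vectors by independent phases and average. A term survives only if each auxiliary vector in it occurs in one linear and one antilinear slot. We obtain
\begin{align*}
b(x,y,u,v)={}&\ip ux\,b(q,y,q,v)+\ip yv\,b(x,r,u,r)\\
&-\ip ux\ip yv\,b(q,r,q,r)+\ip uv\,b(x,y,t,t).
\end{align*}
Keep $q,r$ fixed and let $t$ run through an orthonormal sequence. The last term tends to zero, because $T(\kb xy)$ is compact. Therefore
\[
b(x,y,u,v)=\sigma(u,x)\ip yv+\ip ux\,\sigma'(y,v)
\]
for two sesquilinear forms $\sigma,\sigma'$ on $E$. Since $T$ is real, $b(x,y,u,v)=\overline{b(y,x,v,u)}$. Averaging the two resulting expressions for $b$, we may assume $\sigma'(y,v)=\overline{\sigma(v,y)}$.

As in the proof of~\eqref{kernel}, $\sigma$ is then unique up to an imaginary multiple of the scalar product. Normalize it by $\sigma(e,e)\in\RR$, where $e$ is a fixed unit vector, and consider only subspaces $E$ containing $e$. The forms are compatible and define a form $\sigma$ on $\hh$. For a unit vector $y\perp x$,
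\[
\sigma(u,x)=b(x,y,u,y)-\ip ux\,\overline{\sigma(y,y)}
\]
is continuous in $u$. Thus $\sigma(u,x)=\ip u{Sx}$ for a linear map $S$. Hence $T=L_S$ on the operators $\kb xy$ with $x\perp y$, and these span $\FF_0^c$.
\end{proof}

\begin{lemma}\label{socle}
If $\WW$ is of the second kind, there is a $G$-invariant subspace $M\subset V$, equal to $\FF_0$ or to $\FF$, such that every $T\in\lie$ maps $V$ into $M$ and coincides on $M$ with the operator $L_S$ of Lemma~\ref{local}. We have $M=\FF_0$ exactly when $\FF_0$ is $\lie$-invariant.
\end{lemma}

\begin{proof}
Let $\omega_T$ be the functional $A\mapsto\tr T(A)$ on $\FF_0$. If all the $\omega_T$ vanish, put $M=\FF_0$. Otherwise $V\supset\FF$, and we put $M=\FF$. In this case each $T\in\lie$ acts on $\FF$ as $A\mapsto L_SA+(\tr A)Y_T$, for some $Y_T\in V$. For $T,T'\in\lie$ and $A\in\FF_0$, with $S'$ corresponding to $T'$,
\[
[T,T']A-L_{[S,S']}A=\omega_{T'}(A)Y_T-\omega_T(A)Y_{T'} .
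\]
By Lemma~\ref{local} and~\eqref{kernel}, both sides vanish. Fix $T$ with $\omega_T\ne0$. By Lemma~\ref{schur}, $\ker\omega_T$ is not unitarily invariant. So for some unitary conjugate $T'$ of $T$, the functionals $\omega_T$ and $\omega_{T'}$ are independent. This gives $Y_T=0$, and then $Y_{T'}=0$ for every $T'\in\lie$.

In both cases, Lemma~\ref{schur} shows that $M$ is the smallest nonzero $\lie$-invariant subspace of $V$. As $G$ normalizes $\lie$, it preserves $M$. Finally, $\Phi D_P\Phi^{-1}(V)\subset\Phi(\FF_0)\subset M$.
\end{proof}

\begin{lemma}\label{rankone}
Let $\WW$ be of the second kind. Every $X\in\gen$ coincides on $M$ with $L_{\pm\ii Q}$, where $Q$ is an idempotent linear map of $\hh$ of rank one. If $M=\FF_0$, then $Q\in\PP_1$. Moreover, $e^T\in G$ for every $T\in\lie$.
\end{lemma}

\begin{proof}
Let $X=\Phi D_P\Phi^{-1}$ coincide with $L_S$ on $M$. We first check that $L_S^3=-L_S$ on all of $\FF$. This is clear if $M=\FF$. If $M=\FF_0$, the Hermitian form $\ip y{Sx}+\ip{Sy}x$ vanishes on orthogonal pairs, so it is a multiple of the scalar product. Hence $S=cI+\ii K$, with $c$ real and $K$ symmetric, and $K$ is bounded by the Hellinger--Toeplitz theorem. Like $D_P$, the operator $X$ annihilates some nonzero $A\in\FF_0$. Then $0=\tr(A\,X(A))=2c\tr A^2$, so $c=0$. The identity $L_S^3=-L_S$ now extends from $\FF_0$ to $\FF$ by continuity in the Hilbert--Schmidt norm, for which $\FF_0$ is dense in $\FF$.

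Fix a unit vector $y$. Applying the operator $(L_S^3+L_S)(\kb xy)=0$ to $y$, for all $x$, we see that $S$ satisfies a monic cubic equation. So $S$ has an eigenvector $x_0$, with eigenvalue $\lambda$ say. The real number $2\operatorname{Re}\lambda$ is an eigenvalue of $L_S$, and therefore vanishes. Thus we may normalize $S$ so that $Sx_0=0$. Then $L_S(\kb x{x_0})=\kb{Sx}{x_0}$, whence $S^3=-S$. The eigenvalues $\ii$ and $-\ii$ cannot both occur, for otherwise $L_S$ would have the eigenvalue $2\ii$. So, modulo $\ii\RR I$, we have $S=\ii Q$ for an idempotent $Q\ne0,I$. If $M=\FF_0$, then $Q$ is selfadjoint.

Take $P'\in\PP_1$ orthogonal to $P$, and let $Q'$ correspond in the same way to $X'=\Phi D_{P'}\Phi^{-1}$. Since $X$ and $X'$ commute, $[Q,Q']$ is scalar by~\eqref{kernel}. It vanishes, because $Q[Q,Q']Q=0$. Let $\hh_{ab}$, $a,b\in\{0,1\}$, be the joint eigenspaces of $Q,Q'$. In $M^c$, the $2\ii$-eigenspace of $X-X'$ is spanned by the $\kb xy$ with $x\in\hh_{10}$, $y\in\hh_{01}$. That of $X+X'$ is spanned by the $\kb xy$ with $x\in\hh_{11}$, $y\in\hh_{00}$. For the similar operators $D_{P-P'}$ and $D_{P+P'}$, these eigenspaces have dimensions $1$ and $0$. Hence $\dim\hh_{10}=\dim\hh_{01}=1$, and one of $\hh_{11}$, $\hh_{00}$ is trivial. So $Q$ or $I-Q$ has rank one. As $L_{\ii Q}=L_{-\ii(I-Q)}$, the first two assertions follow.

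Finally, let $T$ be a combination of $X_1,\dots,X_m\in\gen$. The corresponding rank-one maps $Q_j$ generate a finite-dimensional unital algebra $\mathcal A$. The maps $\kb xy\mapsto\kb{ax}{a'y}$, with $a,a'\in\mathcal A$, span a finite-dimensional algebra $\mathcal B$. Since $X_j(V)\subset M$, every product $X_{j_1}\cdots X_{j_r}$ belongs to $\mathcal BX_{j_r}$. Thus the $X_j$ generate a finite-dimensional algebra, and Theorem~\ref{yamabe} applies.
\end{proof}

\begin{proposition}\label{secondkind}
If $\WW$ is of the second kind, at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] Every $\Phi\in G$ has the form $\lambda\Ad U$, with $\lambda\WW=\WW$ and $U$ unitary or antiunitary.
\item[\rm(ii)] There is a nonzero linear functional $\varphi$ on $V$ such that $A+\FF_0\subset\WW$ whenever $A\in\WW$ and $\varphi(A)\ne0$.
\item[\rm(iii)] $V\supset\FF$, and there is a linear functional $\tau$ on $V$, possibly zero, that vanishes on $\FF$ and satisfies
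\begin{equation}\label{twist}
e^K\big(A+\tau(A)I\big)e^K-\tau(A)I\in\WW\qquad(A\in\WW,\ K\in\FF_0).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak n=\{N\in\lie\colon N|_M=0\}$. For $N\in\mathfrak n$ we have $N^2=0$, so $\id+N\in G$ by Lemma~\ref{rankone}. Also $D_KN=[D_K,N]\in\mathfrak n$. Consequently, if $A\in\WW$ and $NA\ne0$, the space $\mathfrak nA$ contains $\FF_0$ by Lemma~\ref{schur}, and $A+\FF_0\subset\WW$. If $\mathfrak n\ne0$, we get (ii) by taking for $\varphi$ a nonzero real matrix coefficient of some $N\in\mathfrak n$. From now on let $\mathfrak n=0$, so that an element of $\lie$ is determined by its restriction to $M$.

Suppose $M=\FF_0$. By Lemma~\ref{rankone}, every element of $\gen$ equals $\pm D_Q$ for some $Q\in\PP_1$. Each $\Phi\in G$ therefore defines a linear bijection $\theta$ of $\FF$ by $\Phi D_K\Phi^{-1}=D_{\theta K}$, and both $\theta$ and $\theta^{-1}$ send $\PP_1$ into $\PP_1\cup(-\PP_1)$. The sign $\tr\theta P$ is constant, because any two pure states are joined by a path of pure states in a finite-dimensional subspace of $\FF$. By Theorem~\ref{wigner}, $\theta=\pm\Ad U$. The map $\Psi=(\Ad U)^{-1}\Phi\in G$ then satisfies $\Psi D_K\Psi^{-1}=\eta D_K$ for all $K$, with a fixed sign $\eta$. Conjugation preserves brackets and the $D_K$ do not all commute, so $\eta=1$. By Lemma~\ref{schur}, $\Psi$ is scalar, and (i) holds.

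Suppose $M=\FF$. By Lemma~\ref{rankone}, each $T\in\lie$ coincides on $\FF$ with $L_S$ for a unique $S$ of finite rank. These maps $S$ form a real Lie algebra $\mathfrak s\supset\ii\FF$. As $\FF_0$ is not $\lie$-invariant, there are $S\in\mathfrak s$ and orthonormal $e_1,e_2$ with $\ip{e_1}{Se_2}+\ip{Se_1}{e_2}\ne0$. The bounded operator
\[
[\ii e_{11},[\ii e_{22},S]]=\ip{e_1}{Se_2}\,e_{12}+\ip{e_2}{Se_1}\,e_{21}\in\mathfrak s
\]
has a nonzero selfadjoint part, which belongs to $\mathfrak s\cap\FF_0$. By Lemma~\ref{schur}, $\mathfrak s\supset\FF_0$. So for each $K\in\FF_0$ there is a unique $T_K\in\lie$ extending $L_K$. By uniqueness, $T_K$ is linear in $K$ and $[D_{K'},T_K]=T_{D_{K'}K}$.

The maps $A\mapsto KA+AK$ obey the same commutation rule, and hence so do the maps $C_KA=T_KA-KA-AK$. Since $C_K$ vanishes on $\FF$, the rule reads $D_{K'}C_KA=C_{D_{K'}K}A$. Lemma~\ref{schur}, applied to $K\mapsto C_KA$, gives $C_KA=2\tau(A)K$ with $\tau(A)\in\RR$. The functional $\tau$ is linear and vanishes on $\FF$, and
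\[
T_KA=K\big(A+\tau(A)I\big)+\big(A+\tau(A)I\big)K\in\FF .
\]
Thus the operator in~\eqref{twist} is $e^{T_K}A$, which belongs to $\WW$ by Lemma~\ref{rankone}.
\end{proof}

\section{Main results}\label{main}

We can now decide which bounded, signed or closed candidates are witnesses.

\begin{theorem}\label{mainth}
Let $\dim\hh=\infty$, and let $\WW\subset\TT$ be a unitarily invariant set with an element of nonzero trace.
\begin{enumerate}
\item[\rm(a)] If $\WW$ is bounded, it is a symmetry witness if and only if $\WW\ne-\WW$.
\item[\rm(b)] If $\WW$ is signed, it is a symmetry witness if and only if it has neither of the properties {\rm(D), (C)}.
\item[\rm(c)] If $\WW$ is closed, it is a symmetry witness if and only if it has none of the properties {\rm(D), (R), (H)}.
\end{enumerate}
Moreover, if $\WW$ is bounded, signed or closed and has none of the properties {\rm(C), (R), (H)}, then
\begin{equation}\label{group}
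G(\WW)=\{\lambda\Ad U\colon\lambda\in\RR,\ \lambda\WW=\WW,\ U\text{ unitary or antiunitary}\}.
\end{equation}
In particular, all its automorphisms are then continuous.
\end{theorem}

\begin{proof}
We first show that each of the four properties produces an automorphism that is not a symmetry transformation. Recall that $V\supset\FF_0$.
\begin{itemize}
\item Under (D), take $\lambda\,\id$, which does not preserve the trace on $V$.
\item Under (C), take $A\mapsto e^KAe^K$ with $K=e_{11}-e_{22}$. It changes the trace of $e_{11}-e_{33}$.
\item Under (R), take the reflection $A\mapsto A-\tr(ZA)Z$ with $Z=e_{11}-e_{22}$, which preserves $\tr A$ and $\tr A^2$. It sends the rank-two operator $\frac12\kb{e_1+e_3}{e_1+e_3}-e_{44}$ to an operator of rank four.
\item Under (H), we have $V=\TT$. The span of $\WW_*$ is unitarily invariant, so it is zero or contains $\FF_0$. Hence some linear functional $\varphi\ne0$ vanishes on $\WW_*$ and on $\FF_0$. For $0\ne Z\in\FF_0$, the bijection $A\mapsto A+\varphi(A)Z$ fixes $\WW_*$ pointwise and maps each trace hyperplane onto itself. Its iterates are unbounded, so it is not a symmetry transformation.
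\end{itemize}

Conversely, let $\WW$ be bounded, signed or closed. We claim that one of the following holds:
\begin{itemize}
\item[($\alpha$)] $G$ is given by~\eqref{group};
\item[($\beta$)] $\WW$ has property (C);
\item[($\gamma$)] $\WW$ is neither bounded nor signed, and has property (R) or (H).
\end{itemize}
If $\WW$ is of the first kind, ($\gamma$) holds by Proposition~\ref{firstkind}. Otherwise we apply Proposition~\ref{secondkind}. Case (i) gives ($\alpha$), and case (iii) with $\tau=0$ gives ($\beta$).

In case (ii), $\WW$ contains a coset of $\FF_0$, so it is neither bounded nor signed. It is therefore closed, and contains the trace hyperplane through each $A\in\WW$ with $\varphi(A)\ne0$. Thus $V=\TT$ and $\WW_*\subset\ker\varphi$, which gives (H).

There remains case (iii) with $\tau\ne0$. Let $A=\sum_ja_je_{jj}$ be any element of $\WW$ with $t=\tau(A)\ne0$. Choose $j\ne k$ with $|a_j|,|a_k|<|t|$, and put $K=s(e_{jj}-e_{kk})$ in~\eqref{twist}. The resulting element of $\WW$ has the eigenvalues $e^{2s}(a_j+t)-t$ and $e^{-2s}(a_k+t)-t$. Letting $s\to\infty$, we see that $\WW$ is neither bounded nor signed. So it is closed, and by continuity~\eqref{twist} holds for every traceless $K\in\TT$.

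For $m\ge4$, choose $N$ with $\sum_{j\ge N}|a_j|\le|t|/m^2$. Define a traceless operator $K_m=\sum_{j\ge N}\kappa_je_{jj}$ by
\[
e^{2\kappa_j}=1+\frac{ma_j}{a_j+t}\quad(j>N),\qquad\kappa_N=-\sum_{j>N}\kappa_j .
\]
Then $\|K_m\|_1=O(1/m)$, so the operators $B_m=e^{K_m}(A+tI)e^{K_m}-tI\in\WW$ converge to $A$. On the other hand, $B_m-(1+m)A$ has finite rank, so $t_m:=\tau(B_m)=(1+m)t$. Given $Z\in\FF_0$, apply~\eqref{twist} to $B_m$ with $K=Z/(2t_m)$:
\[
\WW\ni e^{Z/(2t_m)}B_m\,e^{Z/(2t_m)}+t_m\big(e^{Z/t_m}-I\big)\longrightarrow A+Z .
\]
Hence $A+\FF_0\subset\WW$. We are thus in case (ii) with $\varphi=\tau$, and the claim is proved.

The last assertion of the theorem and part (b) follow at once. If $\WW$ is bounded, ($\beta$) is impossible, because the congruences make any nonzero eigenvalue arbitrarily large. So ($\alpha$) holds, with $|\lambda|=1$, and this proves (a).

For (c), it suffices to show that (C) implies (D) when $\WW$ is closed. Let $P_m$ project onto the first $m$ vectors of an orthonormal basis, and $P_m'$ onto the next $m$. For $s\in\RR$, the operators $K=s(P_m-P_m')\in\FF_0$ are uniformly bounded and tend strongly to $sI$. Thus $e^KAe^K\to e^{2s}A$ in $\TT$, and $e^{2s}\WW\subset\WW$ for all $s$.
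\end{proof}

\begin{remark}\label{examples}
None of the conditions in (c) is redundant. Each of the closed sets
\[
\{0\}\cup\bigcup_{j\in\mathbb Z}2^j\PP_1,\qquad\{A\in\TT\colon\tr A=\tr A^2=1\},\qquad\{A\in\TT\colon\tr A=1\}\cup2\PP_1
\]
has exactly one of the properties (D), (R), (H), in this order. A continuous automorphism of the third set must preserve its bounded component $2\PP_1$, so it is a symmetry transformation by Theorem~\ref{wigner}. This set therefore fails to be a witness \emph{only} because of discontinuous maps.

Likewise, (C) cannot be omitted from (b). Consider the positive operators whose decreasingly ordered eigenvalues satisfy $j^2\lambda_j\to1$. This condition is stable under finite rank perturbations, so the set has property (C). It does not have property (D).
\end{remark}

For comparison, we give the finite-dimensional counterpart of part (a). It lies within the scope of the known overgroup classifications~\cite{PD,GL,GG}, and we claim no novelty for its proof.

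\begin{theorem}\label{finite}
Let $n=\dim\hh<\infty$, let $\WW$ be a bounded candidate, and put $\Theta A=\frac2n(\tr A)I-A$. For $n=2$, $\WW$ is a witness if and only if $\WW\ne-\WW$. For $n\ge3$, it is a witness if and only if it is invariant under none of the maps $-\id$, $\Theta$, $-\Theta$.
\end{theorem}

\begin{proof}
The maps $-\id$ and $-\Theta$ reverse the trace. The map $\Theta$ is a symmetry transformation for $n=2$, and is not positive for $n\ge3$. So the conditions are necessary.

For the converse, note that $G$ is a bounded group, and so preserves a scalar product on $\TT=\FF_0\oplus\RR I$. By Schur's lemma, the two summands are orthogonal and the product is a multiple of $\tr(AB)$ on $\FF_0$. Define $\lie\subset\mathfrak{so}(\TT)$ as in sect.~\ref{interlude}. By Theorem~\ref{yamabe}, $e^T\in G$ for $T\in\lie$. As $\mathfrak{su}(n)$-modules,
\[
\mathfrak{so}(\TT)=\mathfrak{so}(\FF_0)\oplus\mathfrak m,\qquad\mathfrak{so}(\FF_0)=\mathfrak{su}(n)\oplus\mathfrak p,\qquad\mathfrak m\cong\FF_0 ,
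\]
and $[\mathfrak m,\mathfrak m]=\mathfrak{so}(\FF_0)$. Here $\mathfrak p=0$ for $n=2$. For $n\ge3$, the module $\mathfrak p$ is irreducible over $\RR$ (see~\cite{Wolf}), and its dimension $(n^2-1)(n^2-4)/2$ differs from that of $\mathfrak m$.

If $\lie\ne\mathfrak{su}(n)$, then $\lie$ contains $\mathfrak m$ or a nonzero $\mathfrak p$. For $n=2$ this gives $\lie=\mathfrak{so}(4)$ and $-\id\in G$. For $n\ge3$ it gives $G\supset\mathrm{SO}(\FF_0)$. This group is transitive on the spheres of $\FF_0$, so $\Theta\WW=\WW$. Both conclusions are excluded by hypothesis.

Hence $\lie=\mathfrak{su}(n)$. Every automorphism of this Lie algebra is induced by a unitary or antiunitary operator. So each $\Phi\in G$, after composition with a symmetry transformation, commutes with $\lie$. It is then scalar on $\FF_0$ and on $\RR I$, and the two scalars are $\pm1$ because $G$ is bounded. It is therefore one of $\pm\id$, $\pm\Theta$, and the hypothesis leaves only symmetry transformations.
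\end{proof}

Sets of states are bounded and have trace one, so we obtain a complete answer for them in every dimension.

\begin{corollary}\label{states}
Let $\WW$ be a nonempty unitarily invariant set of density operators.
\begin{itemize}
\item If $\dim\hh=\infty$, then $\WW$ is a symmetry witness.
\item If $3\le n=\dim\hh<\infty$, then $\WW$ is a witness if and only if it is not invariant under $\rho\mapsto\frac2nI-\rho$.
\item If $\dim\hh=2$, then $\WW$ is a witness unless $\WW=\{I/2\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Such a set is a candidate, unless $n=\dim\hh<\infty$ and $\WW=\{I/n\}$. Apply Theorems~\ref{mainth}(a) and~\ref{finite}.
\end{proof}

\begin{remark}
For $P\in\PP_k$ and $k<n$, the operator $\frac2nI-\frac1kP$ lies in $\frac1k\PP_k$ exactly when $n=2k$. Corollary~\ref{states} thus contains the main theorem of~\cite{AC}, together with its exceptional case.
\end{remark}

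\begin{corollary}
If $\dim\hh=\infty$, every signed symmetry witness is projectable. Moreover, $\bigcup_{k\in J}\PP_k$ is a witness for every nonempty set $J$ of positive integers, finite or not.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{states}. The second follows from Theorem~\ref{mainth}(b), since a set of nonzero projections has neither property (D) nor property (C).
\end{proof}

\section{Final remarks and conclusions}\label{conclusions}

In infinite dimension, the witnessing property of the projections of a fixed rank is shared by every nonempty unitarily invariant set of states. Examples are a single orbit of any rank, the faithful states, and the states with a prescribed value of the entropy, finite or infinite. In finite dimension, the exception $n=2k$ of~\cite{AC} is an instance of the only obstruction for sets of states, namely central symmetry about the maximally mixed state.

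Theorem~\ref{mainth} concerns maps that send a set \emph{onto} itself, as the definition of a witness requires. It is therefore complementary to the results of~\cite{Pankov,PP,Plevnik}, which allow more general maps for the particular sets $\PP_k$.

Two cases are not covered. We have not treated unbounded sets in finite dimension, for which the natural tool is~\cite{PD}. In infinite dimension, we have not classified the candidates that are neither bounded, nor signed, nor closed. The list of obstructions must be longer for these. For example, $\{A\in\FF\colon\tr A=\tr A^2=1\}$ has none of our four properties, and yet it is preserved by the reflection used in the proof of Theorem~\ref{mainth}. Propositions~\ref{wedge} and~\ref{secondkind} hold for all candidates. The missing step is to determine what the infinitesimal rotations of Proposition~\ref{wedge} imply for an arbitrary invariant set.

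\begin{thebibliography}{99}

\bibitem{SCM} G.~Sarbicki, D.~Chru\'sci\'nski, M.~Mozrzymas, \emph{Generalising Wigner's theorem}, arXiv:1602.04968.

\bibitem{Stormer} E.~St{\o}rmer, \emph{Positive maps which map the set of rank $k$ projections onto itself}, arXiv:1604.05717.

\bibitem{AC} P.~Aniello, D.~Chru\'sci\'nski, \emph{Symmetry witnesses}, arXiv:1703.05546.

\bibitem{Pankov} M.~Pankov, \emph{Wigner's type theorem in terms of linear operators which send projections of a fixed rank to projections of other fixed rank}, arXiv:1804.08156.

\bibitem{PP} M.~Pankov, L.~Plevnik, \emph{A non-injective version of Wigner's theorem}, arXiv:1808.02783.

\bibitem{Plevnik} L.~Plevnik, \emph{Linear preservers of rank $k$ projections}, arXiv:2512.10645.

\bibitem{Dynkin} E.~B.~Dynkin, \emph{Maximal subgroups of the classical groups}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{1} (1952), 39--166.

\bibitem{PD} V.~P.~Platonov, D.~\v{Z}.~\DJ okovi\'c, \emph{Subgroups of $GL(n^2,\mathbf C)$ containing $PSU(n)$}, Trans. Amer. Math. Soc. \textbf{348} (1996), 141--152.

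\bibitem{GL} R.~M.~Guralnick, C.-K.~Li, \emph{Invertible preservers and algebraic groups III}, Linear Multilinear Algebra \textbf{43} (1997), 257--282.

\bibitem{GG} M.~Ga\'al, R.~M.~Guralnick, \emph{On isometry groups of self-adjoint traceless and skew-symmetric matrices}, arXiv:1709.04507.

\bibitem{LT} C.-K.~Li, N.-K.~Tsing, \emph{Duality between some linear preserver problems: the invariance of the $C$-numerical range, the $C$-numerical radius and certain matrix sets}, Linear Multilinear Algebra \textbf{23} (1988), 353--362.

\bibitem{Sourour} A.~R.~Sourour, \emph{Isometries of norm ideals of compact operators}, J. Funct. Anal. \textbf{43} (1981), 69--77.

\bibitem{AmCh} B.~Aminov, V.~Chilin, \emph{Skew-Hermitian operators in real Banach spaces of self-adjoint compact operators}, arXiv:1907.07147.

\bibitem{HS} J.~Huang, F.~Sukochev, \emph{Hermitian operators and isometries on symmetric operator spaces}, arXiv:2101.03667.

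\bibitem{GH} T.~Guo, J.~Huang, \emph{Characterization of surjective isometries: the real case}, arXiv:2608.24567.

\bibitem{Lumer} G.~Lumer, \emph{On the isometries of reflexive Orlicz spaces}, Ann. Inst. Fourier \textbf{13} (1963), 99--109.

\bibitem{Yamabe} H.~Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Math. J. \textbf{2} (1950), 13--14.

\bibitem{BB} H.~Brezis, F.~E.~Browder, \emph{A general principle on ordered sets in nonlinear functional analysis}, Adv. Math. \textbf{21} (1976), 355--364.

\bibitem{Wolf} J.~A.~Wolf, \emph{The geometry and structure of isotropy irreducible homogeneous spaces}, Acta Math. \textbf{120} (1968), 59--148.

\end{thebibliography}

\end{document}
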